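\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{cor*}{Corollary}

\newcommand\Hcal{\mathscr{H}}
\newcommand\Gcal{\mathscr{G}}
\newcommand\Dcal{\mathscr{D}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Lbb{\mathbb{L}}
\newcommand\Sbb{\mathbb{S}}
\newcommand\Qq{\mathsf{Q}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Col}{\operatorname{Col}}

\newcommand\axiom{\mathrm}
\newcommand\SCH{\axiom{SCH}}
\newcommand\PFA{\axiom{PFA}}
\newcommand\MM{\axiom{MM}}
\newcommand\MRP{\axiom{MRP}}

\keywords{Martin's Maximum, MRP, Prikry forcing, side conditions, stationary tower}
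\subjclass[2020]{03E57, 03E35, 03E55}

\title[Martin's Maximum and Prikry sequences]
{Martin's Maximum, Prikry sequences, and a conjecture of Moore}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moore proved that the Set Mapping Reflection Principle fails after Prikry
forcing. He conjectured that it fails in every extension which has a new
$\omega_1$-sequence of ordinals but no new subset of $\omega_1$.
We show that this is false even for set forcing, and even when both models
satisfy $\MM^{++}$.
If $\MM^{++}$ holds and $\delta$ is supercompact, then Prikry forcing at a
cardinal below $\delta$ can be followed by a set forcing which adds no subsets
of $\omega_1$ and restores $\MM^{++}$.
The same is true of every forcing of size less than $\delta$ which adds no
$\omega_2$-sequences of ordinals.
\end{abstract}
\maketitle

\section{Introduction}

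A forcing is \emph{stationary set preserving}, or \emph{ssp}, if stationary
subsets of $\omega_1$ remain stationary in its generic extensions.
The axiom $\MM^{++}$ of Foreman, Magidor, and Shelah \cite{FMS} concerns an ssp
forcing $Q$, dense sets $D_\nu$, and names $\dot T_\nu$ for stationary subsets
of $\omega_1$ $(\nu<\omega_1)$. It provides a filter $F\subseteq Q$ which meets
each $D_\nu$ and for which each set
$\{\xi:\exists q\in F\ (q\Vdash\xi\in\dot T_\nu)\}$ is stationary.
It implies $\MM$, $\PFA$, and the Set Mapping Reflection Principle $\MRP$ of
\cite{MRP}.

These axioms tie a model closely to its inner models. One instance of this is
the following theorem of Moore.

\begin{thm}\cite{Moore}
Suppose that $M$ is an inner model with the same cardinals as $V$, that
$\kappa>\omega$ is regular in $M$ and has countable cofinality in $V$, and that
the stationary subsets of $\kappa^+$ in $M$ are stationary in $V$.
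Then $\MRP$ is false. Hence it is false after Prikry forcing.
\end{thm}

Moore expected the two preservation hypotheses to be superfluous, and he made
two conjectures. One of them was that $\MRP$ implies
$\theta^{\omega_1}=\theta$ for regular $\theta\geq\omega_2$, and hence $\SCH$.
This was proved by Viale \cite{VialeSCH}. The other is our subject.

\begin{conjecture}\cite{Moore}\label{conj}
If an inner model contains every subset of $\omega_1$ but omits some
$\omega_1$-sequence of ordinals, then $\MRP$ is false.
\end{conjecture}

Later work has supported the conjecture when cardinals are preserved.
Viale \cite{VialeCP} showed that, under $\PFA$, an inner model with the correct
cardinals is correct about countable cofinality.
Caicedo and Veli\v{c}kovi\'c proved that two nested models of the Bounded Proper
Forcing Axiom with the same $\omega_2$ have the same subsets of $\omega_1$
\cite{CV}. They conjectured that two nested models of $\MM$ with the same
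cardinals have the same $\omega_1$-sequences of ordinals (see
\cite{GT,VialeCP}).

For arbitrary inner models Conjecture \ref{conj} has easy counterexamples.
Under $\MM$ one can take $L[A]$, where $A\subseteq\omega_2$ codes
$H(\omega_2)$. Woodin's stationary tower at a Woodin cardinal $w$ gives another,
in which the larger model is a class forcing extension of $V_w$.
The substantial case is the one from which the conjecture arose, where $V$ is a
set forcing extension of the inner model. There both of Moore's preservation
hypotheses hold above some point, and the conjecture is true for homogeneous
forcings if $\MRP$ is strengthened to $\MM$ (Fact \ref{homogeneous}).
As far as we know, this case has been open. We will refute it by means of a
general resurrection theorem.

Call a forcing \emph{almost distributive} if it adds no subsets of $\omega_2$
and if, in its extensions, each function from $\omega_2$ into $V$ is a union of
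$\omega_1$ many functions belonging to $V$.
Prikry forcing is an example, and so is any forcing which adds no
$\omega_2$-sequences of ordinals.

\begin{thm}\label{main}
$(\MM^{++})$ Suppose that $\delta$ is supercompact and that $\Sbb\in V_\delta$
is almost distributive. Then there is a forcing $\Pbb\subseteq V_\delta$ such
that
\begin{enumerate}
\item every generic extension by $\Sbb$ can be enlarged to one by $\Pbb$,
\item $\Pbb$ adds no subsets of $\omega_1$, and
\item $\Pbb$ forces $\MM^{++}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{prikry}
If two supercompact cardinals are consistent, then so is the following:
$\MM^{++}$ holds, and some set forcing preserves it, adds a Prikry sequence, and
adds no subsets of $\omega_1$.
In particular, Conjecture \ref{conj} fails for set forcing extensions.
\end{cor}

The usual constructions of models of $\MM$ collapse a large cardinal to
$\omega_2$, which we may not do. The forcing $\Pbb$ is not an iteration.
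It adds elementary embeddings from ground model structures of size $\omega_1$
into the $H(\theta)$'s of the ground model. These embeddings carry old filters
to the new filters which the axiom requires.
Most of the work lies in showing that $\Pbb$ is ssp.

Several ideas are borrowed. Forcing with finite sets of statements which are
certified in some generic extension is modeled on the proof of Asper\'o and
Schindler that $\MM^{++}$ implies $(*)$ \cite{AS} (see also \cite{KV}), and
goes back to Jensen's $\mathcal L$-forcing. The side conditions are related to
theirs and to those of Todor\v{c}evi\'c \cite{Tod}. Viale's category forcing
\cite{VialeCat} is an earlier way of obtaining $\MM^{++}$ from one forcing
defined from all the ssp forcings in $V_\delta$.

Section \ref{worlds} defines $\Pbb$. Section \ref{transfer} states the results
which we quote and proves the lemma in which $\MM^{++}$ and the supercompactness
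of $\delta$ are used. Section \ref{promises} develops the side conditions, and
Section \ref{mainresults} contains the proofs of the theorem and the corollary.

Throughout, $\omega_1$, $V_\delta$, and $H(\theta)$ are computed in the ground
model $V$. Stronger conditions are smaller, and $f[X]$ is the pointwise image
of $X$. In Sections \ref{worlds}--\ref{promises} the hypotheses of Theorem
\ref{main} are in force.

\section{Worlds}\label{worlds}

We may assume that the conditions of $\Sbb$ are ordinals.
An \emph{atom} is either a condition of $\Sbb$ or a triple
$(\varphi,\nu,x)$ in $V_\delta\times\omega_1\times V_\delta$.
Let $A$ be a set of atoms, possibly in a generic extension, and put
$$h^A_\varphi=\{(\nu,x):(\varphi,\nu,x)\in A\}.$$
We say that $\varphi$ \emph{occurs} in $A$ if this set is not empty.
The set $A$ is \emph{closed} if for every $\varphi$ which occurs in it
\begin{enumerate}
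\item $h^A_\varphi$ is a function with domain $\omega_1$, and
\item for each finite $a\subseteq\omega_1$ there is a finite $z\subseteq A$
such that the pair $(h^A_\varphi\restriction a,z)$ is in $\varphi$.
\end{enumerate}
Thus $\varphi$ asks for an $\omega_1$-sequence. It lists the permitted finite
parts of the sequence, along with the atoms to which each of them commits us.
A \emph{world} is a closed set $A$ such that $A\cap\Sbb$ is a $V$-generic
filter on $\Sbb$.

A \emph{presentation} is a pair $(R,\dot A)\in V_\delta$ such that $R$ is ssp
and forces that $\dot A$ is a world.
Define $\Pbb$ to consist of the finite sets $z$ of atoms for which there are a
presentation $(R,\dot A)$ and an $r\in R$ forcing $z\subseteq\dot A$.
The order is reverse inclusion.

\begin{fact}\label{generic_world}
If $G\subseteq\Pbb$ is generic, then $A_G=\bigcup G$ is a world and $G$ is the
collection of its finite subsets. Moreover $\{s\}\in\Pbb$ for every $s\in\Sbb$.
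\end{fact}

\begin{proof}
Every finite subset of $A_G$ is contained in an element of $G$, and so belongs
to $G$. It follows that each $h^{A_G}_\varphi$ is a function.
Each of the remaining requirements on a world $A$ says that if $A$ includes a
certain finite set, then it includes a member of a certain family of finite
sets lying in $V$.
Suppose that $r$ forces $z\subseteq\dot A$ and that $z$ includes the first
set. Some extension of $r$ forces a particular member $z'$ of the family to be
included in $\dot A$, and then $z\cup z'$ is in $\Pbb$. So the requirement is
met densely.
For the last assertion, note that $\Sbb$ together with the name for its generic
filter is a presentation.
\end{proof}

\section{Martin's Maximum and the stationary tower}\label{transfer}

Call a transitive model $N$ \emph{standard} if $|N|=\omega_1=\omega_1^N$.
An elementary embedding $\sigma$ of a standard model into $H(\theta)$ fixes
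every ordinal up to and including $\omega_1$. It satisfies
$\sigma(X)=\sigma[X]$ whenever $X$ is countable in $N$.
An $N$-generic filter $\bar G\in V$ is \emph{correct} if every subset of
$\omega_1$ which is stationary in $N[\bar G]$ is stationary in $V$.

Besides the equality $2^{\omega_1}=\omega_2$ \cite{FMS}, we need three known
results. The first is the usual reformulation of $\MM^{++}$, obtained by
applying the axiom to $R*\Col(\omega_1,H(\theta))$; see
\cite[Theorem 2.53]{Woodin}.

\begin{fact}\label{mm}
Suppose that $R$ is ssp, $\theta$ is regular and sufficiently large, and
$x\in H(\theta)$. Then there are a standard $N$ and an elementary
$\tau:N\to H(\theta)$ with $R$ and $x$ in its range, such that there is a
correct $N$-generic filter on $\tau^{-1}(R)$.
\end{fact}

\begin{fact}\cite{Magidor}\label{magidor}
Suppose that $\theta>\delta$ is regular, $x\in H(\theta)$, and $y\in V_\delta$.
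Then there are regular $\delta'<\theta'<\delta$ and an elementary
$e:H(\theta')\to H(\theta)$ such that $e(\delta')=\delta$, $e$ is the identity
on $V_{\delta'}$, $y\in V_{\delta'}$, and $x$ is in the range of $e$.
\end{fact}

A family $a$ of subsets of $X$ is \emph{stationary} if for each
$F:X^{<\omega}\to X$ some member of $a$ is closed under $F$.
The next fact is due to Woodin. It applies to every such $a\in V_\delta$,
because $\delta$ is a limit of Woodin cardinals.

\begin{fact}\cite{Larson}\label{tower}
Suppose that $w$ is a Woodin cardinal and $a\in V_w$ is a stationary family of
subsets of $X$. Forcing with the stationary tower $\Pbb_{<w}$ below $a$ adds an
elementary $j:V\to M$ such that $j[X]\in j(a)$ and $M$ is transitive and closed
under sequences of length less than $w$ in the extension.
\end{fact}

The following lemma is the reason for our hypothesis on $\Sbb$.

\begin{lem}\label{lift}
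Suppose that $\theta>2^{|\Sbb|+\omega_2}$ is regular, $N$ is standard,
$\tau:N\to H(\theta)$ is elementary, $\tau(\bar\Sbb)=\Sbb$, and
$\bar S\subseteq\bar\Sbb$ is $N$-generic. Let
$$Y=\bigcup\{\tau(b):b\in N\text{ and }N\models|b|\leq\omega_2\}.$$
Then there is a directed set $K$ with
$\tau[\bar S]\subseteq K\subseteq\Sbb\cap Y$ which meets every dense subset of
$\Sbb$ belonging to $Y$.
\end{lem}

\begin{proof}
Call $b\in N$ small if $N\models|b|\leq\omega_2$. Let $K$ be the union of the
sets $\tau(b)$ such that $b$ is small and $b\subseteq\bar S$.
The two inclusions are clear.
Suppose that $s_0\in\tau(b_0)$ and $s_1\in\tau(b_1)$ for two such sets, and that
$D\in Y$ is dense. It suffices to find an element of $K\cap D$ below $s_0$ and
$s_1$.

Fix a small family $\Dcal$ of dense sets with $D\in\tau(\Dcal)$.
In $N[\bar S]$ there is a function $u:b_0\times b_1\times\Dcal\to\bar S$ such
that $u(x_0,x_1,E)$ is always an element of $E$ below $x_0$ and $x_1$.
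Almost distributivity gives, in $N[\bar S]$, a sequence of functions
$u_\nu\in N$ $(\nu<\omega_1)$ with union $u$.
The sequence of their domains is coded by a subset of $\omega_2^N$ and
therefore belongs to $N$. Applying $\tau$ to it, we find a $\nu$ such that
$(s_0,s_1,D)$ is in the domain of $\tau(u_\nu)$.
By elementarity $\tau(u_\nu)(s_0,s_1,D)$ is an element of $D$ below $s_0$ and
$s_1$. It is in $K$ since the range of $u_\nu$ is a small subset of $\bar S$.
\end{proof}

The next lemma converts a world added by an ssp forcing of any size into a
single condition of $\Pbb$.

\begin{lem}\label{transfer_lemma}
Suppose that $R$ is ssp and forces that $\dot A$ is a world including the finite
set $z$. Let $x$ be any set and let $\theta$ be regular and sufficiently large.
Then there are a standard $N$, elements $\bar R$, $\bar a$, $\bar x$ of $N$, a
correct $N$-generic filter $\bar G\subseteq\bar R$, and a $p\in\Pbb$ including
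$z$, with the following properties.
\begin{enumerate}
\item In any generic extension, each closed set $A\supseteq p$ determines an
elementary embedding $\sigma_A:N\to H(\theta)$ such that
$$\sigma_A(\bar R,\bar a,\bar x)=(R,\dot A,x)\quad\text{and}\quad
\sigma_A[\bar A]\subseteq A,$$
where $\bar A$ is the interpretation of the name $\bar a$ by $\bar G$.
\item For each such $A$ and each $y\in N$ there is an atom in $A$ such that
$\sigma_{A'}(y)=\sigma_A(y)$ whenever $A'\supseteq p$ is closed and contains
that atom.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $x$ is a tuple which lists $R$, $\dot A$, $z$, $\Sbb$, and
$\delta$. Choose $e:H(\theta')\to H(\theta)$ as in Fact \ref{magidor}, with
$x=e(x')$ and with $\Sbb$ and $z$ in $V_{\delta'}$.
The forcing $R'=e^{-1}(R)$ is ssp, since $H(\theta')$ satisfies this and
contains all subsets of $R'\times\omega_1$.

Consider triples $(N,\bar x,\bar G)$ such that $N$ is standard, $(N,\bar x)$ is
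elementarily equivalent to $(H(\theta'),x')$, and $\bar G$ is a correct
$N$-generic filter on $\bar R$. Here $\bar R$, $\bar a$, and $\bar\Sbb$ are the
entries of $\bar x$ corresponding to $R$, $\dot A$, and $\Sbb$.
Note that $\bar A$ is closed and $\bar A\cap\bar\Sbb$ is $N$-generic.
Say that $Y\subseteq H(\theta')$ \emph{carries} the triple if
$\omega_2\subseteq Y$ and there are
\begin{itemize}
\item an elementary $\tau:N\to H(\theta')$ with $\tau(\bar x)=x'$ and
$\tau[N]\subseteq Y$, and
\item a directed $K$ with
$\tau[\bar A\cap\bar\Sbb]\subseteq K\subseteq\Sbb\cap Y$ which meets every dense
subset of $\Sbb$ belonging to $Y$.
\end{itemize}

\begin{claim}
Some triple is carried by stationarily many $Y$.
\end{claim}

\begin{proof}
Let $F:H(\theta')^{<\omega}\to H(\theta')$ be given.
Apply Fact \ref{mm} to $R'$ with the parameter $(F,x',H(\theta'))$, and restrict
the resulting embedding to the preimage $N$ of $H(\theta')$.
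This gives a triple and a map $\tau:N\to H(\theta')$.
The set $Y$ of Lemma \ref{lift} carries the triple.
If $b$ is in the range of $\tau$ and has size at most $\omega_2$, then the same
is true of $F[b^{<\omega}]$. Hence $Y$ is closed under $F$.

So stationarily many $Y$ carry some triple. There are only $\omega_2$ triples
and each of these $Y$ includes $\omega_2$. The claim follows by pressing down.
\end{proof}

Fix such a triple and an enumeration $\langle n_\nu:\nu<\omega_1\rangle$ of $N$
without repetitions, with $n_0=\emptyset$.
Let $\varphi$ be the set of pairs
$$\bigl(s,\ \{s(\nu):\nu\in\dom(s)\text{ and }n_\nu\in\bar A\}\bigr)$$
such that $s$ is a finite partial function from $\omega_1$ to $H(\theta')$ and
$n_\nu\mapsto s(\nu)$ is a partial elementary map from $(N,\bar x)$ to
$(H(\theta'),x')$.
Then $\varphi$ is in $V_\delta$. It is not in $V_{\delta'}$, since some of these
$s$ take the value $\delta'$. Put $p=z\cup\{(\varphi,0,\emptyset)\}$.

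If $A\supseteq p$ is closed, then $n_\nu\mapsto h^A_\varphi(\nu)$ is an
elementary embedding of $(N,\bar x)$ into $(H(\theta'),x')$ which maps $\bar A$
into $A\cap V_{\delta'}$. Since $e$ is the identity on $V_{\delta'}$, the map
$$\sigma_A(n_\nu)=e(h^A_\varphi(\nu))$$
satisfies (1) and (2).

It remains to see that $p$ is in $\Pbb$.
Let $a$ be the family of sets which carry our triple, and force below $a$ with
$\Pbb_{<w}$ for a suitable $w<\delta$. Let $j:V\to M$ be the generic embedding.
Since $j[H(\theta')]\in j(a)$, the ordinal $j(\omega_2)$ is included in the
range of $j$, and so $j$ fixes every ordinal up to and including $\omega_2$.
As $|H(\omega_2)|=\omega_2$, it fixes $H(\omega_2)$ and each of its elements.
By the closure of $M$, no subsets of $\omega_1$ have been added. In particular
this forcing is ssp.

In $M$, the set $j[H(\theta')]$ carries $(N,\bar x,\bar G)$ relative to
$j(H(\theta'))$ and $j(x')$. Pull the two witnesses back through $j$.
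We obtain an elementary $\pi:(N,\bar x)\to(H(\theta'),x')$ and a $V$-generic
filter $S\subseteq\Sbb$ which includes $\pi[\bar A\cap\bar\Sbb]$. Let
$$A=\pi[\bar A]\cup S\cup\{(\varphi,\nu,\pi(n_\nu)):\nu<\omega_1\}.$$
The set $\pi[\bar A]$ is closed, because $\bar A$ is closed and $\pi$ is
elementary and fixes the countable ordinals. It includes $z$, and $\varphi$ does
not occur in it. The clauses for $\varphi$ hold in $A$ by the definition of
$\varphi$, and $A\cap\Sbb=S$. Thus $A$ is a world including $p$, and it has a
name in $V_\delta$.
\end{proof}

\section{Promises}\label{promises}

To prove that $\Pbb$ is ssp, we first add side conditions to it.
Let $\Hcal=H(\delta^+)$ and $\chi=(2^{|\Hcal|})^+$.
By recursion on rank, a \emph{promise} is a tuple
$t=(X_t,\nu_t,E_t,C_t)$ in $\Hcal$ such that $X_t$ is countable,
$\nu_t<\omega_1$, and $E_t$ is a set of promises with $E_u\subseteq E_t$ for all
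$u\in E_t$. Write $u<t$ if $u\in E_t$. This is a strict partial order.

A \emph{condition} is a pair $(z,c)$, where $z$ is a finite set of atoms and $c$
is a finite chain of promises, for which there are a presentation $(R,\dot A)$
and an element of $R$ forcing the following:
\begin{enumerate}
\item $z\subseteq\dot A$;
\item for each $t\in c$ there is a countable $M\prec\Hcal[\dot G]$ such that
$M\cap\omega_1=\nu_t$ and
$$X_t\cup\{R,\dot A,\dot G\}\cup\{u\in c:u<t\}\subseteq M.$$
\end{enumerate}
In (2), $\dot G$ denotes the generic filter and it is the name $\dot A$ itself
which is to belong to $M$. If (1) and (2) hold in $V[G]$, we say that
$(R,\dot A,G)$ \emph{witnesses} $(z,c)$.
Conditions are ordered by reverse inclusion in both coordinates, and their
unions are taken coordinatewise.
For a set $E$ of promises, $\Lbb(E)$ is the set of conditions with
$c\subseteq E$. We identify $\Lbb(\emptyset)$ with $\Pbb$.
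By the proof of Fact \ref{generic_world}, the union of the first coordinates of
a generic filter on $\Lbb(E)$ is a world.

A set $C\subseteq\Lbb(E)\times\omega_1$ is \emph{unbounded for $E$} if
$\{d:\exists\xi>\eta\ (d,\xi)\in C\}$ is dense in $\Lbb(E)$ for every
$\eta<\omega_1$. Such a $C$ amounts to a name for an unbounded subset of
$\omega_1$. The purpose of a promise $t$ is to make $\nu_t$ a limit point of the
set named by $C_t$. Again by recursion, $t$ is \emph{good} if
\begin{itemize}
\item every element of $E_t$ is good,
\item $C_t$ is unbounded for $E_t$, and
\item $X_t=X\cap\Hcal$ for some countable $X\prec H(\chi)$ which contains
$\delta$, $\Sbb$, $E_t$, and $C_t$.
\end{itemize}
Goodness plays no part in the definition of a condition. It lets us enlarge the
models in (2) to models which can refer to that definition.

\begin{fact}\label{enlarge}
Suppose that $(R,\dot A,G)$ witnesses $(z,c)$ and that $t\in c$ is good.
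Then in $V[G]$ there is a countable $M^+\prec H(\chi)[G]$ such that
$M^+\cap\omega_1=\nu_t$ and
$$X_t\cup\{\delta,\Sbb,E_t,C_t,R,\dot A,G\}\cup\{u\in c:u<t\}\subseteq M^+.$$
Moreover $M^+$ contains every set which is definable in $H(\chi)$ from $\delta$
and $\Sbb$.
\end{fact}

\begin{proof}
Let $M$ be as in (2) and let $X$ show that $t$ is good.
Put $K=V_\delta\cup E_t$, which is in $X$, and let
$$Y=\{f(a):f\in X,\ \dom(f)=K^{<\omega},\ a\in(M\cap K)^{<\omega}\}.$$
Then $Y$ is an elementary submodel of $H(\chi)$ including $X\cup(M\cap K)$.
So $M^+=Y[G]$ is an elementary submodel of $H(\chi)[G]$ containing the required
sets, and $\nu_t\subseteq M^+$.
A countable ordinal in $M^+$ has an $R$-name in $Y\cap V_\delta$. This name is
$f(a)$ for some $a\in(M\cap K)^{<\omega}$ and some $f:K^{<\omega}\to V_\delta$
in $X$. Now $f\in X\cap\Hcal\subseteq M$, so the name and its value are in $M$.
Hence $M^+\cap\omega_1=\nu_t$.
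\end{proof}

The central lemma says that good promises can be kept. If one could not be, then
there would be stationarily many failures of the same shape in a single world.
Lemma \ref{transfer_lemma} records all of them in one condition. We can then
meet the relevant dense set first and choose the failure afterward.

\begin{lem}\label{keep}
Suppose that $q$ is a condition whose promises are all good, $t$ is one of them,
and $\eta<\nu_t$. Then there is a $(d,\xi)\in C_t$ such that $\eta<\xi<\nu_t$
and $q\cup d$ is a condition.
\end{lem}

\begin{proof}
Suppose that $q=(z^*,\{t^*_0,\dots,t^*_{k-1}\})$, $t^*_i$, and $\eta^*$ form a
counterexample, with the promises listed in increasing order.
For these $i<k$, let $B$ be the set of all $(z,\eta,t_0,\dots,t_{k-1})$ such
that
\begin{itemize}
\item $z$ is a finite set of atoms, $\eta<\omega_1$, and $t_0<\dots<t_{k-1}$ are
promises,
\item $C_{t_i}$ is unbounded for $E_{t_i}$, and
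\item there is no $(d,\xi)\in C_{t_i}$ such that $\eta<\xi<\nu_{t_i}$ and
$(z,\{t_0,\dots,t_{k-1}\})\cup d$ is a condition.
\end{itemize}
The sets $\Hcal$ and $B$ are definable in $H(\chi)$ from $\delta$ and $\Sbb$.

In a generic extension, call a set $W$ of promises \emph{large} if
$$\{M\in[\Hcal]^\omega:\exists t\in W\
(X_t\subseteq M\text{ and }\nu_t=M\cap\omega_1)\}$$
is stationary. Let $\Qq t$ abbreviate ``for a large set of promises $t$.''
Let $(R,\dot A,G)$ witness $q$ and let $A$ be the value of $\dot A$.

\begin{claim}\label{many}
The following statement $\Phi(A,B,\Hcal)$ holds in $V[G]$:
\begin{multline*}
\Qq t_0\cdots\Qq t_{i-1}\ \exists E,C\in\Hcal\ \exists\eta<\omega_1\
\Qq t_i\cdots\Qq t_{k-1}\ \exists z\in[A]^{<\omega}\\
\bigl((z,\eta,t_0,\dots,t_{k-1})\in B,\ E_{t_i}=E,\text{ and }C_{t_i}=C\bigr).
\end{multline*}
\end{claim}

\begin{proof}
Let $M^+_j$ be the model given by Fact \ref{enlarge} for $t^*_j$.
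Any set of promises $W\in M^+_j$ with $t^*_j\in W$ is large. Indeed,
$M^+_j\cap\Hcal$ lies in the set displayed above and in every club belonging to
$M^+_j$.

The matrix of $\Phi$ is true of $z^*$, $\eta^*$, the $t^*_j$, $E=E_{t^*_i}$, and
$C=C_{t^*_i}$. Introduce the quantifiers from the inside out.
When we come to $t_j$, the parameters which remain are $A$, $B$, $\Hcal$,
$t^*_0,\dots,t^*_{j-1}$, and, if $j\geq i$, also $E$, $C$, and $\eta^*$.
All of these are in $M^+_j$; for $\eta^*$ this is because
$\eta^*<\nu_{t^*_i}$. So the set of $t_j$ satisfying the formula obtained so far
belongs to $M^+_j$ and contains $t^*_j$. It is therefore large.
\end{proof}

Take $r\in G$ forcing $\Phi$. Countably closed forcing preserves stationary
subsets of $[\Hcal]^\omega$, and $\Qq$ occurs only positively in $\Phi$. Hence
$\Phi$ is also forced by the ssp forcing
$(R\restriction r)*\Col(\omega_1,\Hcal)$.
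Apply Lemma \ref{transfer_lemma} to this forcing, $\dot A$, the empty set of
atoms, and the parameter $(B,\Hcal)$. We obtain $N$, $\bar G$, $\bar A$, and
$p$. The model $N[\bar G]$ satisfies $\Phi(\bar A,\bar B,\bar\Hcal)$ and
contains a surjection $h:\omega_1\to\bar\Hcal$.

\begin{claim}\label{select}
Suppose that $(R',\dot A')$ is a presentation, $G'\subseteq R'$ is generic, and
the value $A'$ of $\dot A'$ includes $p$. Let $y\in\Hcal[G']$ and let $W$ be
large in the sense of $N[\bar G]$. Then there are $\bar t\in W$ and a countable
$M\prec\Hcal[G']$ such that, for $t=\sigma_{A'}(\bar t)$, we have
$X_t\cup\{y\}\subseteq M$ and $M\cap\omega_1=\nu_t$.
\end{claim}

\begin{proof}
Let $T$ be the set of $\nu$ for which some $\bar t\in W$ has
$X_{\bar t}\subseteq h[\nu]$ and $\nu_{\bar t}=\nu$. This set is stationary in
$N[\bar G]$, hence in $V$, and hence in $V[G']$.
In $V[G']$ there are club many $\nu$ for which some countable $M\prec\Hcal[G']$
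satisfies $y\in M$, $\sigma_{A'}[h[\nu]]\subseteq M$, and $M\cap\omega_1=\nu$.
Choose such a $\nu$ in $T$ and a corresponding $\bar t$. Then
$X_t=\sigma_{A'}[X_{\bar t}]\subseteq M$ and $\nu_t=\nu$.
\end{proof}

We now instantiate the quantifiers of $\Phi(\bar A,\bar B,\bar\Hcal)$ in two
rounds. First let $(R',\dot A',G')$ witness $(p,\emptyset)$.
Apply Claim \ref{select} for $j=0,\dots,i-1$ in turn, to the large set given by
the quantifier $\Qq t_j$ and to $y=(R',\dot A',G',t_0,\dots,t_{j-1})$.
This yields $\bar t_j\in N$ and $t_j=\sigma_{A'}(\bar t_j)$.
Then choose witnesses $\bar E$, $\bar C$, and $\eta$ for the next three
quantifiers, and let $E$ and $C$ be the images of $\bar E$ and $\bar C$ under
$\sigma_{A'}$.

Large sets are nonempty, so these choices can be completed to an element of
$\bar B$. By elementarity $t_0<\dots<t_{i-1}$ are elements of $E$ and $C$ is
unbounded for $E$. Let $z'\subseteq A'$ be a finite set which includes $p$ and
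determines the values of $\sigma_{A'}$ at
$\bar t_0,\dots,\bar t_{i-1},\bar E,\bar C$, as in Lemma
\ref{transfer_lemma}(2). Then $(R',\dot A',G')$ witnesses
$(z',\{t_0,\dots,t_{i-1}\})$, so this pair is in $\Lbb(E)$.
All of the objects in this last assertion belong to $V$.
Returning to $V$, choose $(d,\xi)\in C$ such that $d$ extends this condition and
$\xi>\eta$.

For the second round, let $(R'',\dot A'',G'')$ witness $d$ and let $A''$ be the
value of $\dot A''$. The maps $\sigma_{A''}$ and $\sigma_{A'}$ take the same
values at the objects chosen so far. Apply Claim \ref{select} in $V[G'']$ for
$j=i,\dots,k-1$ in turn, now with
$$y=(R'',\dot A'',G'',d,\xi,t_0,\dots,t_{j-1}).$$
This yields $\bar t_j$, $t_j=\sigma_{A''}(\bar t_j)$, and a model $M_j$.
Choose a witness $\bar z\subseteq\bar A$ for the last quantifier and let
$z=\sigma_{A''}(\bar z)$. By elementarity
$$(z,\eta,t_0,\dots,t_{k-1})\in B,\qquad E_{t_i}=E,\qquad C_{t_i}=C.$$

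Since $\xi\in M_i$, we have $\eta<\xi<\nu_{t_i}$.
The promises of $d$ include $t_0,\dots,t_{i-1}$ and all lie in $E_{t_i}$.
Hence $t_i,\dots,t_{k-1}$ extend their chain at the top.
Finally $z\subseteq\sigma_{A''}[\bar A]\subseteq A''$.
It follows that $(R'',\dot A'',G'')$ witnesses
$(z,\{t_0,\dots,t_{k-1}\})\cup d$. For the promises of $d$ we use the models
which show that it witnesses $d$, and for $t_j$ with $j\geq i$ we use $M_j$.
This contradicts the definition of $B$.
\end{proof}

Let $\Gcal$ be the set of good promises and let $\Lbb=\Lbb(\Gcal)$.

\begin{lem}\label{add}
Suppose that $E\subseteq\Gcal$ is downward closed and has size at most $\delta$,
$C$ is unbounded for $E$, $q\in\Lbb(E)$, and $T\subseteq\omega_1$ is stationary.
Then there are a nonzero $\nu\in T$ and a $q^*\leq q$ in $\Lbb$ forcing the
following: for each $\eta<\nu$ there is a $(d,\xi)\in C$ such that
$\eta<\xi<\nu$ and $d$ is in the generic filter.
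\end{lem}

\begin{proof}
Write $q=(z,c)$ and let $(R,\dot A,G)$ witness it.
In $V$, take a countable $X\prec H(\chi)$ containing $\delta$, $\Sbb$, $E$, and
$C$. As $T$ is stationary in $V[G]$, there is a countable $M\prec\Hcal[G]$ which
includes $(X\cap\Hcal)\cup\{R,\dot A,G\}\cup c$ and for which
$\nu=M\cap\omega_1$ is in $T$.
Then $t=(X\cap\Hcal,\nu,E,C)$ is a good promise above every element of $c$, and
$q^*=(z,c\cup\{t\})$ is in $\Lbb$.
Lemma \ref{keep} applies to every extension of $q^*$ in $\Lbb$. The conditions
which it produces are in $\Lbb$ because $E\subseteq\Gcal$.
\end{proof}

Observe that a forcing is ssp provided that, for every name $\dot C$ for an
unbounded subset of $\omega_1$ and every stationary $T$, densely many conditions
force that $\dot C$ has a limit point in $T$. This includes the preservation of
$\omega_1$, since a cofinal set of order type $\omega$ has no limit points below
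its supremum.

\begin{lem}\label{Lssp}
$\Lbb$ is ssp.
\end{lem}

\begin{proof}
Let $\dot C$ and $T$ be as above and let $q\in\Lbb$.
If $|E|\leq\delta$, then $|\Lbb(E)|\leq\delta$. Closing off in $\omega$ steps,
we can therefore find a downward closed $E\subseteq\Gcal$ of size at most
$\delta$ such that $q\in\Lbb(E)$ and
$$C=\{(d,\xi):d\in\Lbb(E)\text{ and }d\Vdash_{\Lbb}\xi\in\dot C\}$$
is unbounded for $E$. The condition $q^*$ of Lemma \ref{add} forces that $\nu$
is a limit point of $\dot C$.
\end{proof}

\section{The main results}\label{mainresults}

We can now verify that the forcing $\Pbb$ of Section \ref{worlds} has the
properties announced in the introduction.

\begin{thm*}
$(\MM^{++})$ Suppose that $\delta$ is supercompact and that $\Sbb\in V_\delta$
is almost distributive. Then there is a forcing $\Pbb\subseteq V_\delta$ such
that
\begin{enumerate}
\item every generic extension by $\Sbb$ can be enlarged to one by $\Pbb$,
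\item $\Pbb$ adds no subsets of $\omega_1$, and
\item $\Pbb$ forces $\MM^{++}$.
\end{enumerate}
\end{thm*}

\begin{proof}
By Fact \ref{generic_world}, $\Pbb$ adds a $V$-generic filter on $\Sbb$ which
can be made to contain any given condition. So the regular open algebra of
$\Sbb$ embeds completely into that of $\Pbb$, and (1) follows.

\begin{claim}
$\Pbb$ is ssp.
\end{claim}

\begin{proof}
Let $z\in\Pbb$, let $\dot C$ be a $\Pbb$-name for an unbounded subset of
$\omega_1$, and let $T$ be stationary.
The set $C=\{(d,\xi):d\Vdash_{\Pbb}\xi\in\dot C\}$ is unbounded for $\emptyset$.
Take $\nu\in T$ and $q^*\leq(z,\emptyset)$ from Lemma \ref{add}.
By Lemma \ref{Lssp}, $\Lbb\restriction q^*$ is ssp. It adds a world
$A\supseteq z$ such that
$$\forall\eta<\nu\ \exists(d,\xi)\in C\ (\eta<\xi<\nu\text{ and }d\subseteq A).$$
Apply Lemma \ref{transfer_lemma} to this forcing and this world, with the
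parameter $C$, to obtain $p\supseteq z$. The displayed statement holds of
$\bar A$ and $\bar C$.

Let $G\subseteq\Pbb$ be generic with $p\in G$, and let $\sigma=\sigma_{A_G}$.
If $(\bar d,\xi)\in\bar C$ and $\bar d\subseteq\bar A$, then $\sigma(\bar d)$ is
a finite subset of $A_G$ and so is in $G$. Also $(\sigma(\bar d),\xi)\in C$.
Thus $p$ forces that $\nu$ is a limit point of $\dot C$.
\end{proof}

We prove (2) and (3) together.
Suppose that $z\in\Pbb$ forces that $\dot b\subseteq\omega_1$, that $\dot Q$ is
ssp, that $\dot D$ is an $\omega_1$-sequence of dense subsets of $\dot Q$, and
that $\dot T$ is an $\omega_1$-sequence of $\dot Q$-names for stationary subsets
of $\omega_1$. By the claim, $(\Pbb\restriction z)*\dot Q$ is ssp.
Apply Lemma \ref{transfer_lemma} to this forcing and the name for $A_G$, with
the parameter $(\Pbb,\dot Q,\dot b,\dot D,\dot T)$.
We obtain a standard $N$, a correct $N$-generic filter $\bar G_0*\bar g$, and a
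condition $p\supseteq z$. Here $\bar A=\bigcup\bar G_0$.

Let $G\subseteq\Pbb$ be generic with $p\in G$, and let $\sigma=\sigma_{A_G}$.
Since $\sigma[\bar A]\subseteq A_G$, Fact \ref{generic_world} gives
$\sigma[\bar G_0]\subseteq G$. Hence $\sigma$ extends in $V[G]$ to an elementary
embedding
$$\sigma:N[\bar G_0]\to H(\theta)[G].$$
Its range contains the values $b$, $Q$, $\langle D_\nu:\nu<\omega_1\rangle$, and
$\langle\dot T_\nu:\nu<\omega_1\rangle$ of our names.
As $\sigma$ fixes the countable ordinals, $b$ equals its own preimage. So $b$ is
in $N[\bar G_0]$, which is included in $V$.

Let $F\subseteq Q$ be the filter generated by $\sigma[\bar g]$.
It meets each $D_\nu$, because $\bar g$ meets $\sigma^{-1}(D_\nu)$.
The set $\{\xi:\exists q\in F\ (q\Vdash\xi\in\dot T_\nu)\}$ includes the
interpretation of $\sigma^{-1}(\dot T_\nu)$ by $\bar g$. That interpretation is
stationary in $V$ by correctness, and it remains stationary in $V[G]$.
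Since $z$ and the names were arbitrary, (2) and (3) follow by density.
\end{proof}

To obtain the corollary, it remains to check the hypothesis for Prikry forcing.

\begin{cor*}
If two supercompact cardinals are consistent, then so is the following:
$\MM^{++}$ holds, and some set forcing preserves it, adds a Prikry sequence, and
adds no subsets of $\omega_1$.
In particular, Conjecture \ref{conj} fails for set forcing extensions.
\end{cor*}

\begin{proof}
Use the smaller supercompact cardinal to force $\MM^{++}$ as in \cite{FMS}.
The larger one, $\delta$, stays supercompact.
In the resulting model let $\Sbb$ be Prikry forcing for a normal measure $U$ on
some $\kappa<\delta$. It adds no bounded subsets of $\kappa$ (see \cite{Gitik}),
and hence no subsets of $\omega_2$.

Let $\dot f$ name a function from $\omega_2$ into $V$.
For each stem $s$ and each $\xi<\omega_2$ choose $Z_{s,\xi}\in U$ such that
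$(s,Z_{s,\xi})$ decides $\dot f(\xi)$ if any condition with stem $s$ does.
By normality and $\kappa$-completeness there is a $Z\in U$ such that, for all
$s$ and $\xi$, the part $Z_s$ of $Z$ above $s$ is included in $Z_{s,\xi}$.
Let $f_s\in V$ be the part of $\dot f$ decided by $(s,Z_s)$.
For every sufficiently long initial segment $s$ of the Prikry sequence,
$(s,Z_s)$ is in the generic filter. The value of $\dot f$ is the union of the
corresponding functions $f_s$, of which there are countably many.
So $\Sbb$ is almost distributive and the theorem applies.
\end{proof}

\section{Concluding remarks}

In Theorem \ref{main} it would not be enough to assume that $\Sbb$ adds no
$\omega_1$-sequences. The usual forcing for $\square_{\omega_1}$ adds none.
The sequence which it adds contradicts $\PFA$ \cite{Tod} in every outer model
with the same $\omega_1$ and $\omega_2$.

The forcing in Corollary \ref{prikry} must also differ from Prikry forcing in
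two respects. By Viale's theorem \cite{VialeCP} it collapses cardinals, although
it preserves $\omega_1$, $\omega_2$, and all cardinals above $\delta$.
In particular it is not a counterexample to the conjecture of Caicedo and
Veli\v{c}kovi\'c. Furthermore it cannot be homogeneous. This is seen by
combining simultaneous reflection with a definability argument of the kind used
by Goldberg in \cite{Goldberg}.

\begin{fact}\label{homogeneous}
Suppose that a weakly homogeneous forcing adds no subsets of $\omega_1$ and
forces $\MM$. Then it adds no $\omega_1$-sequences of ordinals.
\end{fact}

\begin{proof}
Let $X\subseteq\kappa$ have size at most $\omega_1$ in $V[G]$.
Take a regular $\lambda$ above $\kappa$, $\omega_2$, and the size of the
forcing. In $V$, partition $\{\alpha<\lambda:\cf(\alpha)=\omega\}$ into
stationary sets $S_\xi$ $(\xi<\kappa)$. These are still stationary in $V[G]$.
By \cite{FMS} there is a $\gamma$ of cofinality $\omega_1$ in $V[G]$ at which
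$S_\xi$ reflects for every $\xi\in X$.
The set of all $\xi$ such that $S_\xi$ reflects at $\gamma$ in $V[G]$ has order
type less than $\omega_2$, and it is in $V$ by homogeneity. Since it includes
$X$ and no subsets of $\omega_1$ were added, $X$ is in $V$.
\end{proof}

The lower bounds of Viale and Weiss \cite{VW} for forcing $\PFA$ assume that the
ground model has the $\omega_2$-covering property in the extension.
A Prikry sequence is not covered by any ground model set of order type less
than $\omega_2$. Corollary \ref{prikry} therefore shows that this property can
fail for a set forcing extension satisfying $\MM^{++}$.

Our argument gives no control over the new subsets of $\omega_2$, and it does
not show that the measurable cardinal remains a cardinal. This leaves the
following question.

\begin{question}
Can a set forcing preserve $\MM$ and give an inaccessible cardinal $\kappa$
countable cofinality without adding bounded subsets of $\kappa$?
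\end{question}

\end{document}
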